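# Multichannel parametrization of πN scattering amplitudes with prescribed poles and residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a multichannel parametrization of partial-wave amplitudes in which the pole positions and complex residues of the resonances are independent parameters. It is a closed formula that is exactly unitary and symmetric for any number of channels and overlapping resonances, on any Riemann sheets. The background does not shift the pole parameters. Two finite Hermitian matrices test whether these parameters are compatible with causality and with the absence of physical-sheet poles. We prove that both tests are passed once the channel radius exceeds a finite critical value, and that no smaller radius is possible. For the Roy–Steiner pole of the Δ(1232), this radius lies between 1.2 and 1.3 fm. No new fit to data is made.

## I. INTRODUCTION

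Tests of quark models and of lattice QCD require baryon resonance parameters that do not depend on the reaction or on the fitting formula. The quantities with this property are the poles of the $S$-matrix and their residues [1]. In πN scattering they must be found in partial waves that contain several overlapping states and many thresholds.

Shrestha and Manley [2] extracted $N^*$ and $\Delta^*$ parameters with the KSU model [3], a unitary multichannel Breit-Wigner form multiplied by background matrices. Hunt and Manley [4] updated that analysis. The Bonn-Gatchina group [5] uses a $K$-matrix, and other groups use dynamical coupled-channel models [6]. All of these fits vary Breit-Wigner or bare parameters and locate the poles afterwards. Bare parameters can be unstable even when the poles are stable [7], and flexible parametrizations may have to be discarded because they develop poles on the physical sheet [8].

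Several methods use the poles directly. The Laurent-Pietarinen expansion [9] and the uniformized Mittag-Leffler expansion [10] have explicit residues, but neither is automatically unitary, and the second is available for at most three channels. Unitary sums of Breit-Wigner terms [11,12] require constraints among the residues. The closest work is that of Heuser *et al.* [13], who build a unitary amplitude around one given pole. They tune the background numerically to reproduce the residue, and the absence of unphysical poles has to be checked in each case.

Here we solve this problem in closed form for any number of poles and channels. The algebra adapts Nevanlinna-Pick and Loewner interpolation [14,15]. The causality condition is that of Wigner and Eisenbud [16,17], and its use to bound an interaction range follows Wigner [18] and Hammer and Lee [19]. To our knowledge, the resulting multisheet parametrization, the conditions on the residues, and the existence of a sharp critical radius are new. Our improvement concerns the parametrization. It does not replace the fitted values of Refs. [2,4].

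## II. THEORETICAL ASPECTS

**Channels.** Consider a partial wave with $n$ channels. Let $z$ be an energy variable that vanishes at the lowest threshold, such as the squared πN c.m. momentum. Channel $i$ opens at $z=t_i\ge0$. For a matrix $A$ we write ${\rm Im}\,A=(A-A^\dagger)/2i$. As in the KSU model, we factor the $S$-matrix:

$$S=B^TRB=I+2iT,\qquad R=I+2i\rho^{1/2}M\rho^{1/2},\qquad M=(I-K\Sigma)^{-1}K. \tag{1}$$

Here $B$ is a diagonal matrix of phases, $\Sigma$ is a diagonal matrix of self-energies, and $\rho={\rm Im}\,\Sigma(z+i0)$. Each $\Sigma_i$ is real analytic off the cut $[t_i,\infty)$ and can be continued through it. We require $\Sigma_i(0)=0$, ${\rm Im}\,\Sigma_i>0$ for ${\rm Im}\,z>0$, and $\rho_i>0$ for $z>t_i$.

For a two-body channel with orbital angular momentum $l_i$, put $q_i^2=c_i(z-t_i)$ with $c_i>0$. The physical sheet has ${\rm Im}\,q_i>0$. Let $O_i(r;z)$ be the outgoing Riccati-Hankel function,

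$$\partial_r^2O_i=\left[l_i(l_i+1)/r^2-q_i^2\right]O_i,\qquad O_i\sim e^{i(q_ir-l_i\pi/2)},\tag{2}$$

and let $\lambda_i(r)$ be the limit of $\partial_rO_i/O_i$ as $z\to0$. At the channel radius $r=a$ we set [17]

$$\Sigma_i=\frac1{c_i}\left(\frac{\partial_rO_i}{O_i}-\lambda_i\right),\qquad \rho_i=\frac{q_i}{c_i|O_i|^2},\qquad B_i=\frac{|O_i|}{O_i}.\tag{3}$$

The last two expressions apply above threshold, and $\rho_i$ contains the usual Blatt-Weisskopf factor. On the physical sheet $O_i(a)\neq0$, and Green's identity gives ${\rm Im}\,\Sigma_i={\rm Im}\,z\int_a^\infty|O_i(r)/O_i(a)|^2dr$.

For a quasi-two-body channel such as $\pi\Delta$, we take $B_i=1$ and let $\Sigma_i$ be a dispersion integral of its phase space, independent of $a$. In all cases

$$T=\frac{B^2-I}{2i}+fMf,\qquad f=B\rho^{1/2},\tag{4}$$

with $f_i=(q_i/c_i)^{1/2}/O_i(a)$ in a two-body channel.

**Unitarity and causality.** Define

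$$\mathcal C[M]={\rm Im}\,M-M^\dagger({\rm Im}\,\Sigma)M=(I+\Sigma M)^\dagger({\rm Im}\,K)(I+\Sigma M).\tag{5}$$

If $v=Mu$ and $w=u+\Sigma v$, then $v=Kw$ and ${\rm Im}(w^\dagger v)=u^\dagger\mathcal C[M]u$. We distinguish three classes.

- An *amplitude* is a symmetric matrix $M(z)$ that is meromorphic in a connected region adjoining the physical axis, can be continued through that axis between thresholds, and obeys unitarity: $\mathcal C[M]=0$ for $z>0$. It may have arbitrary left-hand singularities.
- An amplitude is *causal* if it is meromorphic throughout ${\rm Im}\,z>0$ and $\mathcal C[M]\ge0$ there. This is Wigner's condition ${\rm Im}\,K\ge0$, which holds for any Hermitian interaction confined to $r\le a$ [16,17]. It implies $\|M\|\le1/\min_i{\rm Im}\,\Sigma_i$, so there are no complex poles on the physical sheet.
- A causal amplitude is *regular* if it is also real, analytic, and positive semidefinite for $z<0$. It then has no physical-sheet poles at all.

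If all channels are two-body channels, the sign condition in the last definition is automatic. In that case the bound on $\|M\|$ gives $M(i\xi)\to0$ as $\xi\to\infty$. The spectral representation gives $\|M(-\xi)-M(i\xi)\|\le{\rm const}\,\|{\rm Im}\,M(i\xi)\|$, so $M$ increases from $M(-\infty)=0$.

**The parametrization.** We prescribe $N$ nonreal positions $z_\alpha$, a sheet for each, and nonzero complex vectors $\gamma_\alpha$. On sheet $\alpha$ we require

$$T=\frac{\gamma_\alpha\gamma_\alpha^T}{z_\alpha-z}+O(1),\quad\text{equivalently}\quad M=\frac{g_\alpha g_\alpha^T}{z_\alpha-z}+O(1),\qquad g_\alpha=f(z_\alpha)^{-1}\gamma_\alpha .\tag{6}$$

We assume that the $2N$ numbers $z_\alpha,z_\alpha^*$ are distinct, and that $\Sigma$ and $f^{\pm1}$ are analytic at each $z_\alpha$ on its sheet. For two-body channels this excludes at most finitely many radii, which we omit throughout.

Let $\Sigma_{(\alpha)}$ be the branch of $\Sigma$ on sheet $\alpha$. Each pole has a mirror image $\bar\alpha$, with $z_{\bar\alpha}=z_\alpha^*$, $g_{\bar\alpha}=g_\alpha^*$, and $\Sigma_{(\bar\alpha)}(z)=\Sigma_{(\alpha)}(z^*)^*$. The indices $\mu,\nu$ run over all $2N$ points, and a prime denotes $d/dz$. Put $y_\mu=\Sigma_{(\mu)}(z_\mu)g_\mu$ and

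$$L_{\mu\nu}=\frac{g_\mu^Ty_\nu-y_\mu^Tg_\nu}{z_\mu-z_\nu}\quad(\mu\ne\nu),\qquad L_{\mu\mu}=1-g_\mu^T\Sigma_{(\mu)}'(z_\mu)g_\mu .\tag{7}$$

Let $G$ and $Y$ be the $n\times2N$ matrices with columns $g_\mu$ and $y_\mu$, and let $\Lambda={\rm diag}(z_\mu)$. Then $L$ is symmetric and

$$\Lambda L-L\Lambda=G^TY-Y^TG.\tag{8}$$

For any background amplitude $M_B$, our parametrization is

$$\boxed{M=M_B+XD^{-1}X^T}\tag{9}$$

where

$$V=Y-\Sigma(z)G,\qquad X=G-M_BV,\qquad D=D_0-V^TM_BV,\qquad D_0=L(\Lambda-z)+G^TV.\tag{10}$$

By Eq. (8), $D$ is symmetric. Let $\Pi$ be the permutation matrix that exchanges $\alpha$ and $\bar\alpha$, and define

$$P=\Pi L,\qquad Q=\Pi D_0(0)=P\Lambda+G^\dagger Y.\tag{11}$$

Both are Hermitian, because $G^*=G\Pi$, $Y^*=Y\Pi$, $L^*=\Pi L\Pi$, and $\Lambda^*=\Pi\Lambda\Pi$.

**A flux identity.** Suppose that $x\in\mathbb C^{2N}$ and four channel vectors satisfy

$$v=\tilde v+Gx,\qquad w=\tilde w+Yx,\qquad L(\Lambda-z)x=G^T\tilde w-Y^T\tilde v.\tag{12}$$

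Given the first two relations and Eq. (8), the third is equivalent to

$$(\Lambda-z)Lx=G^Tw-Y^Tv.\tag{13}$$

Take a second solution, with subscript 1, at energy $\zeta$. Expanding with Eqs. (12) and (8) gives

$$\begin{aligned}(w_1^Tv-v_1^Tw)-(\tilde w_1^T\tilde v-\tilde v_1^T\tilde w)&=x_1^T\left[(\Lambda-\zeta)L-L(\Lambda-z)-(\Lambda L-L\Lambda)\right]x\\&=(z-\zeta)\,x_1^TLx.\end{aligned}\tag{14}$$

The complex conjugate of a solution is a solution at $\zeta=z^*$ with $x_1=\Pi x^*$. Hence

$${\rm Im}(w^\dagger v)={\rm Im}(\tilde w^\dagger\tilde v)+({\rm Im}\,z)\,x^\dagger Px.\tag{15}$$

Now let $u$ and $x$ obey $Dx=X^Tu$. Put $\tilde u=u-Vx$, $\tilde v=M_B\tilde u$, and $\tilde w=\tilde u+\Sigma\tilde v$. Then $G^T\tilde w-Y^T\tilde v=X^T\tilde u=L(\Lambda-z)x$. Thus Eq. (12) holds with $v=M_Bu+Xx$ and $w=u+\Sigma v$. Where $D$ is invertible, $v=Mu$, and Eq. (15) becomes

$$u^\dagger\mathcal C[M]u=\tilde u^\dagger\mathcal C[M_B]\tilde u+({\rm Im}\,z)\,x^\dagger Px.\tag{16}$$

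If instead $Dx=0$, we may take $u=0$. Then $w=\Sigma v$ and

$$-v^\dagger({\rm Im}\,\Sigma)v=\tilde u^\dagger\mathcal C[M_B]\tilde u+({\rm Im}\,z)\,x^\dagger Px.\tag{17}$$

Let $d_\alpha$ denote the determinant of $D(z_\alpha)$, evaluated on sheet $\alpha$, with row and column $\alpha$ deleted.

**Result 1 (unitarity, poles, and completeness).**

(i) *If $M_B$ is an amplitude and $\det D\not\equiv0$, then $M$ is an amplitude.*

(ii) *If $M_B$ is analytic at $z_\alpha$ on sheet $\alpha$ and $d_\alpha\ne0$, then $M$ satisfies Eq. (6).*

(iii) *If $\det L\ne0$, Eq. (9) maps the set of all amplitudes one-to-one onto itself.*

(iv) *If $\det L\ne0$, the hypotheses of (ii) hold for all $\alpha$ when $M_B=(I-b\Sigma)^{-1}b$, for almost every constant real symmetric matrix $b$.*

*Proof.* (i) Symmetry is manifest, and unitarity is Eq. (16) at real $z$.

(ii) Put $\epsilon=z-z_\alpha$. Column $\alpha$ of $V$ and column $\alpha$ of $L(\Lambda-z)$ are $O(\epsilon)$. Hence so are row and column $\alpha$ of $D$. By Eq. (7),

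$$D_{\alpha\alpha}=-\epsilon\left[L_{\alpha\alpha}+g_\alpha^T\Sigma_{(\alpha)}'g_\alpha\right]+O(\epsilon^2)=-\epsilon+O(\epsilon^2).$$

Since $d_\alpha\ne0$, block inversion gives $[D^{-1}]_{\alpha\alpha}=-1/\epsilon+O(1)$, with all other elements bounded. Column $\alpha$ of $X$ is $g_\alpha+O(\epsilon)$, and Eq. (6) follows.

(iii) Take a real $z$ above all thresholds. If $Dx=0$, Eq. (17) gives $v=w=0$, and Eq. (13) gives $x=0$. The map is therefore defined for every $M_B$.

Conversely, let an amplitude $M$ be given. For each $u$, put $v=Mu$ and $w=u+\Sigma v$. Solve Eq. (13) for $x$ and Eq. (12) for $\tilde v$ and $\tilde w$, and put $\tilde u=\tilde w-\Sigma\tilde v$. If $\tilde u=0$ at the energy just chosen, Eq. (15) gives $\tilde v^\dagger\rho\tilde v=0$. Then $\tilde v$, $\tilde w$, $x$, and $u$ vanish in turn.

The meromorphic linear map $u\mapsto\tilde u$ is thus invertible except at isolated points, and $\tilde v=M_B\tilde u$ determines $M_B$ uniquely. This matrix is symmetric by Eq. (14) with $\zeta=z$, and unitary by Eq. (15). Equation (12) then reads $Dx=X^Tu$ and $v=M_Bu+Xx$, which is Eq. (9).

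(iv) Let $\hat D$ and $\hat V$ be $D_0(z_\alpha)$ and $V(z_\alpha)$ with the index $\alpha$ deleted. A common null vector, extended by $x_\alpha=0$, would satisfy $L(\Lambda-z_\alpha)x=0$ and so must vanish. Thus $\hat V$ is injective on $\ker\hat D$.

We can therefore choose a complex symmetric $Z$ such that the bilinear form $\hat V^TZ\hat V$ is nondegenerate on $\ker\hat D$. The term of order $\epsilon^{\dim\ker\hat D}$ in $\det(\hat D-\epsilon\hat V^TZ\hat V)$ is then nonzero, so $d_\alpha$ is a nonzero polynomial in the entries of $M_B(z_\alpha)$. The map $b\mapsto M_B(z_\alpha)$ is invertible near zero among complex symmetric matrices. Hence $d_\alpha$ is a nonzero rational function of $b$, and its real zeros have measure zero. The same is true of the real zeros of $\det[I-b\Sigma_{(\alpha)}(z_\alpha)]$. ∎

**Result 2 (causality).**

(i) *If a causal amplitude satisfies Eq. (6) for all $\alpha$, then $P\ge0$. If it is regular, then also $Q\ge0$.*

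(ii) *Let $P>0$. If $M_B$ is causal, so is $M$. Conversely, every causal amplitude that satisfies Eq. (6) for all $\alpha$ comes from a causal $M_B$.*

(iii) *Let $P>0$. If $M_B$ is regular, $M_B(0)$ is finite, and $Q\ge Y^\dagger M_B(0)Y$, then $M$ is regular.*

*Proof.* We use two standard facts [20,21]. Let $K$ be symmetric and meromorphic with ${\rm Im}\,K\ge0$ in the upper half-plane, and put $K(z^*)=K(z)^*$. First, $K$ is analytic off the real axis, and

$$K[z,\zeta]\equiv\frac{K(z)-K(\zeta)}{z-\zeta}=A+\int\frac{d\tau(e)}{(e-z)(e-\zeta)},\qquad A\ge0,\quad d\tau\ge0.\tag{18}$$

Consequently every *Pick matrix*, with elements $w_j^\dagger K[\zeta_j^*,\zeta_k]w_k$, is positive semidefinite. Second, if $K$ is also analytic and positive semidefinite for $z<z_0$, then ${\rm Im}[(z-z_0)K]\ge0$ in the upper half-plane.

Adding a constant real diagonal matrix to $\Sigma$ leaves $L$, $V$, $D$, and $\mathcal C[M]$ unchanged. We use this freedom to ensure that $K=M(I+\Sigma M)^{-1}$ exists. Above all thresholds, unitarity makes $I+(\Sigma+\beta)M$ invertible for nonreal $\beta$, and hence for all but finitely many real $\beta$. Since $K$ is real on the physical axis, it is the same function on every sheet.

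(i) We have

$$M=K(I+\Sigma M),\qquad M'=(I+M\Sigma)K'(I+\Sigma M)+M\Sigma'M.$$

The leading singularities of these equations at $z_\alpha$, together with their complex conjugates, give

$$K(z_\mu)y_\mu=g_\mu,\qquad y_\mu^TK'(z_\mu)y_\mu=L_{\mu\mu}.\tag{19}$$

Therefore $P_{\mu\nu}=y_\mu^\dagger K[z_\mu^*,z_\nu]y_\nu$ is a Pick matrix, and $P\ge0$.

Now let $M$ be regular. It is nondecreasing and semidefinite for $z<0$. A null vector at one such point is thus a null vector at all lower points, and by analyticity everywhere. Restricting $M$ and compressing $\Sigma$ to the complement of this fixed null space, we may assume $M>0$ for $z<0$.

Causality then says that ${\rm Im}(M^{-1}+\Sigma)\le0$, so $M^{-1}+\Sigma$ is nonincreasing for $z<0$. Fix $z_0<0$. The $K$-matrix that belongs to $\Sigma-\Sigma(z_0)$ is $K_0=[M^{-1}+\Sigma-\Sigma(z_0)]^{-1}$, which is analytic and positive for $z<z_0$. By Eq. (19), the Pick matrix of $(z-z_0)K_0$, taken at the points $z_\mu$ with the columns of $V(z_0)$ as vectors, equals

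$$P(\Lambda-z_0)+G^\dagger V(z_0)=\Pi D_0(z_0).$$

It is positive semidefinite, and letting $z_0\to0$ gives $Q\ge0$.

(ii) For causal $M_B$ and ${\rm Im}\,z>0$, Eq. (17) forces $x=0$. So $D$ is invertible, and Eq. (16) gives $\mathcal C[M]\ge0$.

For the converse, use the vectors constructed in Result 1(iii), for which $v=Kw$. Equations (13) and (19) give $y_\mu^TK[z_\mu,z]w=(Lx)_\mu$. Adjoining the point $z$ and the vector $w$ to the Pick matrix $P$ yields

$$\begin{pmatrix}P&Px\\x^\dagger P&{\rm Im}(w^\dagger v)/{\rm Im}\,z\end{pmatrix}\ge0.$$

By Eq. (15), its expectation value in the vector $(-x,1)$ is $\tilde u^\dagger\mathcal C[M_B]\tilde u/{\rm Im}\,z$. Hence $M_B$ is causal.

(iii) For $z<0$ the matrix $\Pi D$ is Hermitian, and

$$(\Pi D)'=-P-X^\dagger\Sigma'X-V^\dagger(M_B'-M_B\Sigma'M_B)V\le-P.$$

Here $\Sigma'\ge0$, and the expression in parentheses is the limit of $\mathcal C[M_B]/{\rm Im}\,z$. Since $\Pi D(0)=Q-Y^\dagger M_B(0)Y\ge0$, we obtain $\Pi D>0$ for all $z<0$. There $M=M_B+X(\Pi D)^{-1}X^\dagger$ is analytic and positive semidefinite. It is real because it is both Hermitian and symmetric. ∎

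It remains to show that these positivity conditions can be met. We hold the physical quantities $z_\alpha$ and $\gamma_\alpha$ fixed and vary the radius.

**Result 3 (existence and critical radius).** *Suppose that each pole has $\gamma_{i\alpha}\ne0$ in at least one two-body channel with ${\rm Im}\,q_i<0$ on its sheet. Then there is a finite $a_*\ge0$ with the following properties.*

(i) *For $a>a_*$, both $P$ and $Q$ are positive definite, and Eq. (9) yields regular amplitudes with all the prescribed poles and residues.*

(ii) *For $a<a_*$, no regular amplitude has these poles and residues.*

The hypothesis holds for every pole that is reached by crossing the physical axis once and that couples to πN. Nothing is assumed about the sizes or phases of the residues.

*Proof.* In a two-body channel, $g_{i\alpha}=\gamma_{i\alpha}(c_i/q_i)^{1/2}O_i(a;z_\alpha)$. Equation (2) implies $\partial_a\lambda_i=l_i(l_i+1)/a^2+c_it_i-\lambda_i^2$. Together with Eqs. (2) and (3), this gives

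$$\partial_ag_{i\mu}=\lambda_ig_{i\mu}+c_iy_{i\mu},\qquad\partial_ay_{i\mu}=-z_\mu g_{i\mu}-\lambda_iy_{i\mu}.$$

It follows that $\partial_a(g_{i\mu}y_{i\nu})=c_iy_{i\mu}y_{i\nu}-z_\nu g_{i\mu}g_{i\nu}$.

For the diagonal of $L$, note that $c_iO_i^2\Sigma_i'=O_i\partial_rO_i'-O_i'\partial_rO_i$, whose radial derivative is $-c_iO_i^2$. Thus $P$ and $Q$ extend smoothly to all $a>0$, and Eqs. (7) and (11) give

$$\partial_a(x^\dagger Px)=\sum_i|(Gx)_i|^2,\qquad\partial_a(x^\dagger Qx)=\sum_ic_i|(Yx)_i|^2.\tag{20}$$

The sums run over the two-body channels.

Fix $x\ne0$. Choose $\mu$ with $x_\mu\ne0$, and a channel $i$ supplied by the hypothesis for that pole. As $a\to\infty$, each nonzero term of $(Gx)_i$ is a nonzero constant times $e^{iq_{i\nu}a}[1+o(1)]$, where $q_{i\bar\alpha}=-q_{i\alpha}^*$. The momenta $q_{i\nu}$ are distinct because the $z_\nu$ are. Let $\eta>0$ be the largest value of $-{\rm Im}\,q_{i\nu}$ among these terms. Then $e^{-\eta a}(Gx)_i$ is a nonzero sum of oscillating exponentials with distinct frequencies, plus $o(1)$. Such a sum has positive mean square, so $\int^\infty|(Gx)_i|^2da$ diverges.

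The same argument applies to $(Yx)_i$, because $y_{i\nu}/g_{i\nu}\to(iq_{i\nu}+\sqrt{c_it_i})/c_i$, which is nonzero for nonreal $z_\nu$. Both $(Gx)_i$ and $(Yx)_i$ are analytic in $a$ and have only isolated zeros. Hence $x^\dagger Px$ and $x^\dagger Qx$ increase strictly with $a$ and tend to $+\infty$.

The unit vectors for which either form is nonpositive make up a decreasing family of compact sets with empty intersection. One of these sets is therefore empty, and

$$a_*=\inf\{a>0:\ P\ge0\ \text{and}\ Q\ge0\}\tag{21}$$

is finite. Part (ii) now follows from Result 2(i).

For $a>a_*$, strict monotonicity gives $P>0$ and $Q>0$. The background $M_B=(b^{-1}-\Sigma)^{-1}$ with constant real $b>0$ is regular, and $M_B(0)=b$. For almost every sufficiently small $b$, Results 1(ii), 1(iv), and 2(iii) all apply. ∎

## III. FITTING PROCEDURE

These results allow a fit to be organized as follows.

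1. Take the $z_\alpha$ and $\gamma_\alpha$ as $2N(n+1)$ real parameters, and assign a sheet to each pole.
2. Choose a radius at which the $2N\times2N$ matrices $P$ and $Q$ are positive definite. Result 3 guarantees that one exists.
3. Choose a background, for example $M_B=(I-K_B\Sigma)^{-1}K_B$ with $K_B=b+\sum_jh_jh_j^T/(e_j-z)$, real $b\ge0$, real $h_j$, and $e_j>0$. This background is regular.
4. Compare Eqs. (4) and (9) with single-energy amplitudes, keeping $P>0$ and $Q\ge Y^\dagger K_B(0)Y$.

Provided that no $d_\alpha$ vanishes, every trial amplitude has the stated poles and residues and has no physical-sheet poles. No search of the complex plane is needed to establish either property, and the error matrix of the fit refers directly to the pole parameters. In $P_{11}$, where the nucleon is a legitimate real pole, only $P>0$ should be imposed. A background with left-hand cuts may also be used, in which case Result 1 still applies.

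Photoproduction is included to lowest order in the charge by appending a channel with $\Sigma_\gamma=0$. The proofs of Results 1(i) and 1(ii) remain valid, and $L$, $D$, and the hadronic amplitudes are unchanged. The complex photocouplings at the poles then enter as additional linear parameters.

## IV. DISCUSSION OF RESONANCE PARAMETERS

The $2\times2$ block of $P\ge0$ that belongs to one pole and its mirror gives

$$\Big|1-\sum_ig_{i\alpha}^2\Sigma_i'(z_\alpha)\Big|\le-\sum_i|g_{i\alpha}|^2\,\frac{{\rm Im}\,\Sigma_i(z_\alpha)}{{\rm Im}\,z_\alpha},\tag{22}$$

with $\Sigma$ taken on sheet $\alpha$. This holds for every causal amplitude, whatever its other poles and background. The sum on the left has the form of the usual complex compositeness [22]. For a narrow state, the right side reduces to $\sum_i2|r_i|/\Gamma$, where $r_i$ is the residue of $T_{ii}$ in the c.m. energy $W$. The inequality is sharp: when it holds strictly, Results 1 and 2 with $N=1$ supply a causal amplitude.

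A channel that remains on its physical sheet contributes minus a Pick matrix of $\Sigma_i$ to this block. Equation (22) therefore remains a necessary condition when such channels are omitted. Their negative sign agrees with the subtraction of partial widths discussed by Oller [23]. It also shows that the hypothesis of Result 3 is necessary when all channels are two-body channels.

**$P_{33}$:**

For the πN $P$ wave take $z=q^2$, with $q$ the relativistic c.m. momentum. Then

$$O=\frac{e^{iqa}(1-iqa)}{qa},\qquad\Sigma=\frac{q^2a}{1-iqa}.$$

At the pole $W_p$, write $q=k-i\eta$ and $T\simeq r/(W_p-W)$. Define $C=\gamma^2/q=2r\,dq/dW$, so that $g^2=CO^2$. Substituting into Eqs. (7) and (11) and removing common positive factors, we find that $P\ge0$ and $Q\ge0$ are, respectively,

$$|C|\left(\frac1{2\eta}-\frac1{|q|^2a}\right)\ge\left|e^{-2iqa}-\frac C{2iq}-\frac C{q^2a}\right|,\tag{23}$$

$$\frac{|C|}{2\eta}\ge\left|e^{-2iqa}+\frac C{2iq}\right|.\tag{24}$$

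The Roy–Steiner analysis [24] gives the Δ(1232) a pole mass of 1209.5(1.1) MeV and a pole width of 98.5(1.2) MeV. The residue has modulus 51.3(9) MeV and phase $-47.4(4)^\circ$. With the proton and charged-pion masses, the central values correspond to

$$q=(1.0559-0.2372\,i)\ {\rm fm}^{-1},\qquad C=0.4876\,e^{-i\,41.9^\circ}\ {\rm fm}^{-1}.$$

**Table I.** The two sides of Eqs. (23) and (24) for the Δ(1232), evaluated by hand at the central values.

| $a$ (fm) | Eq. (23), left | Eq. (23), right | Eq. (24), left | Eq. (24), right |
|---|---|---|---|---|
| 1.0 | 0.612 | 0.647 | 1.028 | 0.847 |
| 1.2 | 0.681 | 0.688 | 1.028 | 0.775 |
| 1.3 | 0.708 | 0.699 | 1.028 | 0.730 |
| 1.4 | 0.731 | 0.706 | 1.028 | 0.681 |

Table I and the monotonicity in Eq. (20) give

$$1.2\ {\rm fm}<a_*<1.3\ {\rm fm}.\tag{25}$$

This pole is reached through the πN cut alone, so the lower limit remains valid in the presence of inelastic channels. No causal amplitude with a πN radius of 1.2 fm or less reproduces the central values, however many levels it contains. Changing $|r|$ by its quoted error moves $a_*$ by about 0.06 fm. We have not propagated the full correlated errors.

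As a check, Eq. (9) with $a=1.3$ fm and $M_B=0$ gives a phase shift of about $91^\circ$ at $W=1232$ MeV, close to the expected $90^\circ$.

For this state $2|r|/\Gamma\approx1.04$. Ceci *et al.* [25] explain the excess over unity by mixing with other poles in an elastic model. Result 3 shows more generally that unitarity, pole positions, and a pole-free physical sheet do not restrict this ratio. A restriction arises once the radius is bounded.

**$S_{11}$:**

Reference [2] fits this wave with three resonances and eight hadronic channels. In Eq. (9) this requires a $6\times6$ matrix $D$, and Result 3 applies to any residues with nonzero πN couplings. Complex residues are not tabulated in Ref. [2], so we do not quote a critical radius for this wave.

## V. COMPARISONS WITH EARLIER PARAMETRIZATIONS

The familiar constraints on overlapping Breit-Wigner resonances are a boundary case of $P\ge0$. Neglect thresholds by setting $\Sigma_{(\alpha)}=iI$. Then

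$$P=\begin{pmatrix}U&I\\I&U^*\end{pmatrix},\qquad U_{\alpha\beta}=\frac{2i\,g_\alpha^\dagger g_\beta}{z_\alpha^*-z_\beta},\tag{26}$$

where $U$ is the Bell-Steinberger overlap matrix [26]. Positivity is equivalent to $U>0$ and $U^*\ge U^{-1}$. If $K$ has only $N$ levels, Eq. (18) limits the rank of $P$ to $N$, which forces $U^*=U^{-1}$. The constant-width unitary sums of Refs. [11,12] are of this type. Equation (9) covers the whole interior $P>0$ and includes the thresholds.

The $R$-matrix is causal, but its parameters are real, as are the alternative parameters of Brune [27]. Ducru *et al.* [28] obtain complex poles and residues from given $R$-matrix parameters. Results 2 and 3 solve the inverse problem. Table II summarizes the comparison.

**Table II.** Properties of resonance parametrizations.

| Approach | Pole parameters as input | Unitary by construction | Complex physical-sheet poles |
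|---|---|---|---|
| KSU [2–4] | No | Yes | Not addressed |
| $R$-matrix [17,27] | No | Yes | Excluded |
| Laurent-Pietarinen [9] | Yes | No | Not addressed |
| Uniformized expansion [10] | Yes, for $n\le3$ | No | Excluded |
| Heuser *et al.* [13] | One position; residue tuned | Yes | Must be checked |
| This work | Yes, for any $n$ and $N$ | Yes | Excluded for $a>a_*$ and causal $M_B$ |

## VI. SUMMARY AND CONCLUSIONS

Equation (9) is a unitary, symmetric multichannel amplitude whose parameters are the resonance poles and residues themselves. When $P>0$, it generates every causal amplitude with those parameters from a causal background. Any finite set of distinct resonance poles coupled to πN, with arbitrary factorized residues, can be realized without physical-sheet poles at radii above $a_*$. No regular amplitude realizes it at smaller radii.

Three limitations remain. We have not decided the boundary case $a=a_*$. Additional poles on unphysical sheets, such as shadow poles, are not excluded. Finally, the physical πN amplitude has left-hand and circular cuts, so Results 2 and 3, and with them Eq. (25), concern its finite-range descriptions. Result 1 is free of that restriction. A refit of the single-energy amplitudes of Refs. [2,4] with Eq. (9) remains to be done.
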